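\documentclass{article}

\usepackage{amsmath,amssymb}

\newenvironment{proof}{{\bf Proof: }}{\hfill$\Box$\par\medskip}
\newcommand{\dd}{{\bf d}}
\newcommand{\ee}{{\bf e}}
\newcommand{\ff}{{\bf f}}
\newcommand{\mm}{{\bf m}}
\newcommand{\vv}{{\bf v}}
\newcommand{\sst}{\mbox{\scriptsize\rm -sst}}
\newcommand{\st}{\mbox{\scriptsize\rm -st}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt
\title{\bf Quiver moduli and the existence of small desingularizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}We determine which moduli spaces of semistable quiver representations admit a small desingularization, for arbitrary quivers, stabilities and dimension vectors. The problem reduces to the case where stable representations exist. For a divisible dimension vector, a small desingularization then exists precisely in dimension five. For an indivisible one, an explicit deformation of the stability gives a small desingularization whenever there is one, and this yields a numerical criterion. We classify the connected acyclic quivers for which the criterion always holds.\end{abstract}

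\section{Introduction}\label{s1}

According to a principle of J. Bernstein, an explicit formula for intersection cohomology should be explained by a small desingularization. Guided by this principle and by the formula of \cite{MeR}, M. Reineke constructed in \cite[Theorem 4.3]{R} a small desingularization of the moduli space $X=M_\dd^{\Theta\sst}(Q)$ of semistable quiver representations under three hypotheses: stable representations exist, $\dd$ is indivisible, and the Euler form is symmetric on ${\rm Ker}(\Theta)$.\\[1ex]
Here we drop all three hypotheses and decide when $X$ has a small desingularization, projective or not. A product decomposition reduces the question to the case where stable representations exist (Corollary \ref{general}). In that case our main result, Theorem \ref{main}, says the following.
\begin{itemize}
\item The variety $X$ has a desingularization without exceptional divisors if and only if $\dd$ is indivisible or $\dim X=5$.
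\item For divisible $\dd$, it has a small desingularization if and only if $\dim X=5$.
\item For indivisible $\dd$, deforming $\Theta$ towards the canonical class gives a desingularization all of whose fibres have the least possible dimension. These dimensions are computed from the Euler form, which gives a necessary and sufficient numerical condition for the existence of a small desingularization.
\end{itemize}
The symmetry hypothesis of \cite{R} forces the antisymmetrized Euler form of $Q$ to have rank at most two, and in rank two it restricts $\Theta$ to a plane. We show that, for acyclic quivers with such a form, our condition holds for {\it every} stability. For all other connected wild acyclic quivers, there are stable indivisible dimension vectors for which no small desingularization exists (Theorem \ref{dichotomy}).\\[1ex]
Deformations of stabilities, local quivers and the dimension count for flags are used as in \cite{R,MeR}. The estimate of \cite{MeR} has since been extended to smooth stacks in \cite{BDIKP}, still under a symmetry hypothesis. Our choice of deformation is suggested by the theorem of Totaro and Wi\'sniewski \cite{To} that projective small desingularizations are relative minimal models. The closest precedent for the inequalities of Section \ref{s5} is Hoffmann's criterion \cite{Ho} for the smallness of the Boden--Hu desingularizations of moduli of parabolic bundles. The obstruction for divisible $\dd$ is local factoriality. This idea, and an exception of the same shape, are known for symplectic moduli spaces from \cite{KLS,BS}.\\[2ex]
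Section \ref{s2} collects the results we need on quiver moduli and on desingularizations. Section \ref{s3} constructs the minimal desingularizations. Their fibres are studied in Section \ref{s4}, which contains the main theorem. Section \ref{s5} simplifies the numerical condition for several classes of quivers, and Section \ref{s6} gives examples.

\section{Quiver moduli and desingularizations}\label{s2}

In this section we fix notation and state the known results to be used. All varieties are complex.

\subsection{Quiver moduli}\label{s21}

Let $Q$ be a finite quiver, possibly with oriented cycles, and let $\Lambda={\bf Z}Q_0$. The Euler form and its antisymmetrization are
$$\langle\dd,\ee\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha:i\rightarrow j}d_ie_j,\qquad\{\dd,\ee\}=\langle\dd,\ee\rangle-\langle\ee,\dd\rangle.$$
For a dimension vector $\dd\not=0$, the group $G_\dd=\prod_i{\rm GL}_{d_i}$ acts on the representation space $R_\dd=R_\dd(Q)$ through its quotient $PG_\dd$ by the scalars. A {\it stability} for $\dd$ is a linear form $\Theta:\Lambda\rightarrow{\bf Z}$ with $\Theta(\dd)=0$. The characters of $PG_\dd$ are the $\chi_\Theta(g)=\prod_i\det(g_i)^{-\Theta(i)}$. A function $f$ has {\it weight} $\Theta$ if $f(gV)=\chi_\Theta(g)f(V)$. We write $L_\Theta$ for the trivial line bundle, linearized so that these functions are its invariant sections.\\[1ex]
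A representation of dimension vector $\dd$ is $\Theta$-semistable (resp.~$\Theta$-stable) if $\Theta\leq0$ (resp.~$\Theta<0$) on the dimension vectors of its proper non-zero subrepresentations. By \cite{Ki}, a representation is semistable if and only if some polynomial of weight $n\Theta$, $n\geq1$, does not vanish on it, and there is a good quotient
$$\pi:R_\dd^{\Theta\sst}\rightarrow M_\dd^{\Theta\sst}(Q).$$
The target parametrizes direct sums of stable representations. If non-empty, it is irreducible and normal, and a power of $L_\Theta$ descends to an ample line bundle on it. It is projective over the affine cone $M_\dd^{\rm ssimp}(Q)=M_\dd^{0\sst}(Q)$. The fibre over the vertex $0$ is the moduli space $M_\dd^{\Theta\sst,\rm nilp}(Q)$ of nilpotent semistable representations.\\[1ex]
We call $\dd$ {\it $\Theta$-stable} if $\Theta(\dd)=0$ and there is a stable representation of dimension vector $\dd$. Then the moduli space has dimension $1-\langle\dd,\dd\rangle$, and $\pi$ is a principal $PG_\dd$-bundle over the stable locus.\\[1ex]
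Having a filtration with prescribed dimension vectors is a closed condition on $R_\dd$. Write $\ee\hookrightarrow\dd$ if every point of $R_\dd$ has a subrepresentation of dimension vector $\ee$. Thus, given $\Theta(\dd)=0$, the vector $\dd$ is $\Theta$-stable if and only if $\Theta(\ee)<0$ for all $\ee\hookrightarrow\dd$ other than $0$ and $\dd$. By \cite[Theorem 3.3]{Sch},
\begin{equation}\label{schofield}
\ee\hookrightarrow\dd\iff{\rm Ext}^1(U,W)=0\mbox{ for some }U\in R_\ee,\ W\in R_{\dd-\ee}.
\end{equation}
In particular, $\ee\hookrightarrow\dd$ implies $\langle\ee,\dd-\ee\rangle\geq0$.

\subsection{Local quivers}\label{s22}

A point $U_1^{m_1}\oplus\ldots\oplus U_r^{m_r}$ of $M_\dd^{\Theta\sst}(Q)$, with pairwise non-isomorphic stable $U_k$ of dimension vectors $\dd^k$, has {\it decomposition type} $\xi=((\dd^k,m_k))_k$. Such a tuple occurs if and only if the $\dd^k$ are $\Theta$-stable, $\sum_km_k\dd^k=\dd$, and no vector with $\langle\dd^k,\dd^k\rangle=1$ is listed twice. The type $((\dd,1))$ is called trivial. The points of type $\xi$ form a locally closed subset $S_\xi$ with
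\begin{equation}\label{stratum}
\dim S_\xi=\sum_k(1-\langle\dd^k,\dd^k\rangle).
\end{equation}
The local quiver $Q_\xi$ has vertices $i_1,\ldots,i_r$ and $\delta_{k,l}-\langle\dd^k,\dd^l\rangle$ arrows from $i_k$ to $i_l$. We put $\dd_\xi=\sum_km_ki_k$. The map $i_k\mapsto\dd^k$ preserves the Euler forms and sends $\dd_\xi$ to $\dd$. Luna's slice theorem takes the following form \cite{ALB}.

\begin{theorem}\label{luna} \'Etale locally around a point of $S_\xi$, the map $\pi$ is equivariantly isomorphic to the quotient map
$$G_\dd\times^{G_{\dd_\xi}}R_{\dd_\xi}(Q_\xi)\rightarrow M_{\dd_\xi}^{\rm ssimp}(Q_\xi)$$
around $0$. The vector $\dd$ is $\Theta$-stable if and only if $Q_\xi$ has a simple representation of dimension vector $\dd_\xi$.
\end{theorem}

For quivers with one vertex we need a classical fact, which is contained in \cite[Theorem 1.1]{Bo}.

\begin{theorem}\label{matrices} Let $g,k\geq2$. The quotient of the space of $g$-tuples of $k\times k$-matrices by conjugation is singular at $0$ unless $g=k=2$. In that case it is ${\bf A}^5$, with coordinates the traces of $A$, $B$, $A_0^2$, $A_0B_0$, $B_0^2$, where $A_0,B_0$ are the traceless parts of the matrices $A,B$.
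\end{theorem}

\subsection{Cohomology}\label{s23}

A stability $\theta$ for $\dd$ is {\it generic} if $\theta(\ee)=0$ and $0\leq\ee\leq\dd$ imply $\ee\in{\bf Q}\dd$. Generic stabilities exist, since only finitely many hyperplanes have to be avoided. Put
$$P^\theta_{Q,\dd}(q)=(q-1)\sum(-1)^{s-1}q^{-\sum_{a\leq b}\langle\ee^b,\ee^a\rangle}\prod_{a=1}^s\prod_{i\in Q_0}\prod_{j=1}^{e^a_i}(1-q^{-j})^{-1}.$$
The sum is over all sequences $(\ee^1,\ldots,\ee^s)$ of non-zero dimension vectors with sum $\dd$ and with $\theta(\ee^1+\ldots+\ee^a)>0$ for $1\leq a<s$. The next result is from \cite{RHN,ER}; see \cite[Theorem 2.2]{R}.

\begin{theorem}\label{betti} If $\dd$ is indivisible and $\theta$ is generic, then
$$\sum_i\dim H^i_c(M_\dd^{\theta\sst}(Q),{\bf Q})(-q^{1/2})^i=P^\theta_{Q,\dd}(q).$$
\end{theorem}

\subsection{Minimal desingularizations}\label{s24}

A {\it desingularization} of an irreducible normal variety $X$ is a proper birational morphism $p:Y\rightarrow X$ from a smooth variety. It is {\it small} if
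$$\codim\{x\in X\,:\,\dim p^{-1}(x)\geq r\}>2r\quad\mbox{for all }r\geq1.$$
It {\it contracts no divisor} if preimages of closed subsets of codimension at least two have codimension at least two. Small desingularizations have this property. We call $p$ {\it minimal} if $K_Y\cdot\Gamma\geq0$ for every complete curve $\Gamma$ in a fibre. All these notions are preserved by \'etale base change.\\[1ex]
The following lemma is an instance of the standard fact that minimal models maximize discrepancies; compare \cite[Section 3.8]{KM}.

\begin{lemma}\label{compare} Let $p:Y\rightarrow X$ be a minimal desingularization, and let $\varphi:Y'\rightarrow X$ be any desingularization. Then $\dim p^{-1}(T)\leq\dim\varphi^{-1}(T)$ for every closed $T\subset X$. In particular, if $\varphi$ is small or contracts no divisor, the same holds for $p$.
\end{lemma}

\begin{proof} We may assume $\emptyset\not=T\not=X$. Let $Z$ be a component of $p^{-1}(T)$, of codimension $c$. Choose a smooth $W$ with proper birational $X$-morphisms $g:W\rightarrow Y$ and $h:W\rightarrow Y'$, such that $g$ factors through the blow-up of $Z$. Write
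$$K_W=g^*K_Y+A=h^*K_{Y'}+B$$
with the effective exceptional divisors $A$ and $B$ defined by the Jacobians. The blow-up provides a prime divisor $E\subset W$ with $g(E)=Z$ and ${\rm ord}_EA=c-1$.\\[1ex]
If $h$ contracts a curve $\Gamma$, then $g(\Gamma)$ lies in a fibre of $p$, so $(B-A)\cdot\Gamma=g^*K_Y\cdot\Gamma\geq0$. Moreover, $h_*(A-B)=h_*A$ is effective. By the negativity lemma \cite[Lemma 3.39]{KM}, these two properties imply that $A-B$ is effective.\\[1ex]
Let $c'$ be the codimension of $h(E)$. Near a general point of $h(E)$ there are local coordinates of which $c'$ vanish on $h(E)$. Their pullbacks are divisible by an equation of $E$, so ${\rm ord}_EB\geq c'-1$. Hence $c\geq c'$, and the claim follows from $h(E)\subset\varphi^{-1}(T)$.
\end{proof}

\section{Construction of minimal desingularizations}\label{s3}

In this section we single out the deformations of a stability which give minimal desingularizations. From now on, unless stated otherwise, $\dd$ is $\Theta$-stable, and
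$$X=M_\dd^{\Theta\sst}(Q),\qquad\kappa(\ee)=\{\ee,\dd\}.$$
The linear form $\kappa$ is a stability for $\dd$.

\begin{definition}\label{adapted} A stability $\Theta'$ for $\dd$ is a deformation of $\Theta$ if $\Theta(\ee)<0$ implies $\Theta'(\ee)<0$, for all $0\leq\ee\leq\dd$. A deformation is called adapted if it is generic and if, for all such $\ee$,
$$\Theta(\ee)=0\mbox{ and }\kappa(\ee)<0\quad\mbox{imply}\quad\Theta'(\ee)<0.$$
\end{definition}

Replacing $\ee$ by $\dd-\ee$ gives the same implications with the inequalities reversed. If $\eta$ is generic and $C\gg0$, then $C^2\Theta+C\kappa+\eta$ is an adapted deformation. For any deformation we have
$$R_\dd^{\Theta\st}\subset R_\dd^{\Theta'\st}\subset R_\dd^{\Theta'\sst}\subset R_\dd^{\Theta\sst}.$$
As in \cite[Proposition 3.3]{R}, the last inclusion induces a projective morphism
$$p:Y=M_\dd^{\Theta'\sst}(Q)\rightarrow X,$$
which is an isomorphism over the stable locus.\\[1ex]
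To treat divisible vectors we need a lemma, whose first assertion can also be found in \cite{BPT}.

\begin{lemma}\label{fraction} If $\dd=k\ee$ with $k\geq2$, then $\ee$ is $\Theta$-stable and $g=1-\langle\ee,\ee\rangle\geq2$.
\end{lemma}

\begin{proof} Taking direct sums in (\ref{schofield}), we see that $\ff\hookrightarrow\ee$ implies $k\ff\hookrightarrow\dd$. So $\Theta(\ff)<0$ unless $\ff\in\{0,\ee\}$, and $\ee$ is stable. The local quiver of the type $((\ee,k))$ has one vertex and $g$ loops. By Theorem \ref{luna} it has a simple representation of dimension $k$, which forces $g\geq2$.
\end{proof}

In this situation $\dim X=1+k^2(g-1)$, which equals $5$ only for $k=g=2$. Borrowing terminology from \cite{BS}, we say that $\dd$ is {\it of type $(2,2)$} if $\dd=2\ee$ with $\langle\ee,\ee\rangle=-1$. Then $\ee$ is indivisible.\\[1ex]
The following description of the canonical bundle is well known for indivisible $\dd$; see \cite{FRS}.

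\begin{lemma}\label{smooth} Let $\dd$ be indivisible or of type $(2,2)$, and let $\Theta'$ be a generic deformation of $\Theta$. Then $Y$ is smooth, and the pullback of $\omega_Y$ under the quotient map $\pi':R_\dd^{\Theta'\sst}\rightarrow Y$ is equivariantly isomorphic to $L_\kappa$.
\end{lemma}

\begin{proof} We first show that $Y$ is smooth and that, outside a closed subset of codimension at least two, $\pi'$ is smooth and $PG_\dd$ has finite stabilizers. For indivisible $\dd$ this is clear, as all semistable points are stable.\\[1ex]
For $\dd=2\ee$ of type $(2,2)$, there are two non-trivial decomposition types with respect to $\Theta'$, and we apply Theorem \ref{luna}. For $((\ee,1),(\ee,1))$, the local quiver has two loops at each vertex and one arrow in each direction. Its quotient map ${\bf A}^4\times{\bf A}^2\rightarrow{\bf A}^5$ is $(z,u,v)\mapsto(z,uv)$, and we remove the locus $u=v=0$. For $((\ee,2))$, we have the map to ${\bf A}^5$ of Theorem \ref{matrices}, and we remove the locus where $A_0$ and $B_0$ are linearly dependent. Both loci have codimension two.\\[1ex]
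On the remaining open set there is an equivariant exact sequence
$$0\rightarrow{\cal O}\otimes{\rm Lie}(PG_\dd)\rightarrow{\cal O}\otimes R_\dd\rightarrow\pi'^*T_Y\rightarrow0.$$
The adjoint representation has trivial determinant. The determinant of $g\in G_\dd$ on $R_\dd$ is
$$\prod_{\alpha:i\rightarrow j}\det(g_j)^{d_i}\det(g_i)^{-d_j}=\chi_\kappa(g)^{-1}.$$
Thus $\pi'^*\omega_Y\simeq\omega_{R_\dd}\simeq L_\kappa$ on this set, and the isomorphism extends across the complement.
\end{proof}

\begin{theorem}\label{minimal} Let $\dd$ be indivisible or of type $(2,2)$, and let $\Theta'$ be adapted. Then $p$ is a minimal desingularization, and it contracts no divisor.
\end{theorem}

\begin{proof} Let $H$ and $H'$ be the ample ${\bf Q}$-divisor classes on $X$ and $Y$ given by $L_\Theta$ and $L_{\Theta'}$. Fix $N\geq0$. For $C\gg0$, the stability $C\Theta+N\kappa+\Theta'$ has the same sign as $\Theta'$ on every $0\leq\ee\leq\dd$, because $\Theta'$ is adapted. So it has the same semistable locus and the same quotient $Y$. A line bundle on $Y$ is determined by its equivariant pullback. By Lemma \ref{smooth}, the class $Cp^*H+NK_Y+H'$ is therefore ample. For a curve $\Gamma$ in a fibre of $p$, we get $NK_Y\cdot\Gamma+H'\cdot\Gamma>0$ for all $N$. Hence $p$ is minimal.\\[1ex]
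By Lemma \ref{compare}, it remains to find some desingularization which contracts no divisor. Let $D$ be the union of the prime divisors in $R_\dd^{\Theta\sst}$ whose image in $X$ has codimension at least two. They miss the stable locus, so they are finite in number and $G_\dd$-stable. Thus $D$ is cut out by a polynomial $f$ of some weight $\eta$. For $C\gg0$, the stability $\theta=C\Theta+\eta$ is a deformation of $\Theta$.\\[1ex]
We claim that no $V\in D$ is $\theta$-semistable. Let $h$ be a polynomial of weight $n\theta$ with $n\geq1$. Choose a polynomial $t$ of weight $l\Theta$, $l\geq1$, with $t(V)\not=0$, and let $X_t\subset X$ be the open subset with preimage $\{t\not=0\}$. The invariant function
$$u=h^l/(t^{nC}f^{nl})$$
descends to a regular function on $X_t\setminus\pi(D)$. It extends to $X_t$ by normality. So $h^l=ut^{nC}f^{nl}$ vanishes at $V$, which proves the claim.\\[1ex]
Now let $\Theta''$ be a generic deformation of $\theta$, and hence of $\Theta$. Then $M_\dd^{\Theta''\sst}(Q)\rightarrow X$ is a desingularization by Lemma \ref{smooth}. A contracted divisor would pull back to a non-empty divisor of $R_\dd^{\Theta''\sst}$ contained in $D$, contrary to the claim.
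\end{proof}

\section{Smallness}\label{s4}

We fix an adapted deformation $\Theta'$ and the associated map $p:Y\rightarrow X$. We first determine the fibre dimensions for indivisible $\dd$, then treat divisible $\dd$, and finally combine the results.

\subsection{The dimension of the fibres}\label{s41}

Let $\dd$ be indivisible and let $\xi$ be a decomposition type. Then $\dd_\xi$ is indivisible, and it is stable for the zero stability of $Q_\xi$ by Theorem \ref{luna}. Choose an adapted deformation $\theta$ of the zero stability for $(Q_\xi,\dd_\xi)$, for example $\theta(i_k)=\Theta'(\dd^k)$, and define
$$\nu(\xi)={\rm ord}_{q=0}\,P^\theta_{Q_\xi,\dd_\xi}(q).$$

\begin{proposition}\label{fibre} For $x\in S_\xi$ and every such $\theta$, we have
$$\dim p^{-1}(x)=\dim M_{\dd_\xi}^{\theta\sst,\rm nilp}(Q_\xi)=1-\langle\dd,\dd\rangle-\nu(\xi).$$
In particular, $\nu(\xi)$ depends only on the numbers $m_k$ and $\langle\dd^k,\dd^l\rangle$.
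\end{proposition}

\begin{proof} By Theorem \ref{minimal}, both $p$ and
$$p_\xi:Y_\xi=M_{\dd_\xi}^{\theta\sst}(Q_\xi)\rightarrow M_{\dd_\xi}^{\rm ssimp}(Q_\xi)$$
are minimal desingularizations. Pull them back to a common connected \'etale neighbourhood of $x$ and $0$. Applying Lemma \ref{compare} in both directions gives the first equality.\\[1ex]
The map $p_\xi$ is proper and equivariant for the ${\bf C}^*$-action rescaling the arrows, which contracts the target to $0$. So the inclusion of $F=p_\xi^{-1}(0)$ into $Y_\xi$ is a homotopy equivalence \cite[Section 4.3]{Sl}. As $F$ is projective, the highest non-zero cohomology group of $Y_\xi$ is in degree $2\dim F$. By Poincar\'e duality, the lowest non-zero group with compact support is in degree $2(\dim Y_\xi-\dim F)$. This degree is $2\nu(\xi)$ by Theorem \ref{betti}, and $\dim Y_\xi=1-\langle\dd,\dd\rangle$.
\end{proof}

We also need the estimate of \cite{MeR,R}, with the term that vanishes under their symmetry hypothesis. For a sequence $\ee^*=(\ee^1,\ldots,\ee^s)$, put
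$$\Delta(\ee^*)=\sum_{a<b}\{\ee^a,\ee^b\}.$$
A {\it composition series of type $\ee^*$} of $V$ is a filtration $0=V_0\subset\ldots\subset V_s=V$ in which $V_a/V_{a-1}$ is $\Theta$-stable of dimension vector $\ee^a$.

\begin{proposition}\label{estimate} Suppose that $\Delta(\ee^*)\leq s-2$ whenever a $\Theta'$-stable point of $R_\dd$ has a composition series of type $\ee^*$ and length $s\geq2$. Then $p$ is small.
\end{proposition}

\begin{proof} Let $x\in S_\xi$ with $\xi$ non-trivial. Let $U_1,\ldots,U_s$ be an ordering of its stable summands, repeated according to multiplicity, with dimension vectors $\ee^a$. Fix a graded flag with these subquotient dimensions, and let $P\subset G_\dd$ be its stabilizer. Let $Z$ be the set of representations which preserve the flag and have $a$-th subquotient isomorphic to $U_a$ for all $a$. The orbit of $U_a$ has dimension $\dim G_{\ee^a}-1$, so
$$\dim G_\dd Z-\dim G_\dd\leq\dim Z-\dim P=-s-\sum_{a<b}\langle\ee^b,\ee^a\rangle.$$
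The sets $G_\dd Z$, for the finitely many orderings, cover $\pi^{-1}(x)$. Since $\pi'$ is a principal $PG_\dd$-bundle, there is an ordering for which $Z$ contains a $\Theta'$-stable point and
$$\dim p^{-1}(x)\leq1-s-\sum_{a<b}\langle\ee^b,\ee^a\rangle.$$
By (\ref{stratum}) we have $\dim S_\xi\leq\sum_a(1-\langle\ee^a,\ee^a\rangle)$, all summands being non-negative. Expanding $\langle\dd,\dd\rangle$, we obtain
$$2\dim p^{-1}(x)-\codim S_\xi\leq\Delta(\ee^*)-s+1<0.$$
\end{proof}

\subsection{Divisible dimension vectors}\label{s42}

The next proof combines the descent argument of \cite{DN} with van der Waerden's purity argument.

\begin{proposition}\label{obstruction} If $\dd$ is divisible and not of type $(2,2)$, then every desingularization of $X$ contracts a divisor.
\end{proposition}

\begin{proof} Write $\dd=k\ee$ with $k\geq2$. By Lemma \ref{fraction} there is a point $x\in X$ of type $((\ee,k))$. It is singular by Theorems \ref{luna} and \ref{matrices}. Let $O$ be the closed orbit over $x$. For every stability $\eta$ for $\dd$, the character $\chi_\eta$ restricts to $\det^{-\eta(\ee)}=1$ on the stabilizer ${\rm GL}_k$ of a point of $O$.\\[1ex]
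We show that every prime divisor $D\subset X$ has a multiple which is principal near $x$. Some component $D'$ of $\pi^{-1}(D)$ maps onto $D$. It is $G_\dd$-stable, and it has codimension one because $D$ is Cartier at its generic point. So $D'$ is cut out by a polynomial $f$ of some weight $\eta$. Let $X_0$ be an affine neighbourhood of $x$. The orbit $O$ carries a nowhere vanishing function of weight $-\eta$. By reductivity, this extends to a function $h$ of the same weight on the affine variety $\pi^{-1}(X_0)$. The image of the zero set of $h$ is closed and misses $x$, so after shrinking $X_0$ we may assume that $h$ is invertible. Then $fh$ is a regular function on $X_0$ with zero set $D\cap X_0$, as required.\\[1ex]
Suppose that a desingularization $Y'\rightarrow X$ contracts no divisor. Let $y$ lie over $x$ and let $0\not=t\in{\cal O}_{Y',y}$. By the above, $t^n=u/v$ for some $n\geq1$ and some $u,v\in{\cal O}_{X,x}$ whose divisors have no common component. If $v(x)=0$, then $v$ vanishes on a divisor through $y$. So does $u=t^nv$, and this divisor is contracted. Hence $v$ is a unit, and $t\in{\cal O}_{X,x}$ by normality. Thus ${\cal O}_{X,x}={\cal O}_{Y',y}$ is regular, a contradiction.
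\end{proof}

\begin{proposition}\label{twotwo} If $\dd$ is of type $(2,2)$, then $X$ is \'etale locally isomorphic to the product of an affine space and a variety of matrices of rank at most one. Moreover, $p$ is small.
\end{proposition}

\begin{proof} Every pair $(Q',\mm)=(Q_\xi,\dd_\xi)$ has the following properties: all $m_i$ are positive, there is a simple representation $V$ of dimension vector $\mm$, all $\langle i,\mm\rangle$ are even, and
\begin{equation}\label{four}
\sum_im_i\langle i,\mm\rangle=\langle\mm,\mm\rangle=-4.
\end{equation}
We show by induction on the number of vertices that $M_\mm^{\rm ssimp}(Q')$ is a product of the stated kind for every pair with these properties. For one vertex with $g$ loops, (\ref{four}) gives $(m,g)=(1,5)$ or $(2,2)$, and the quotient is ${\bf A}^5$.\\[1ex]
Suppose that there are at least two vertices. Since $V$ is simple, each map $V_i\rightarrow\bigoplus_{i\rightarrow j}V_j$ is injective, so $\langle i,\mm\rangle\leq0$. If all these numbers are non-zero, (\ref{four}) leaves only two vertices and $\mm=(1,1)$. The loops then contribute an affine space, and the other arrows a variety of matrices of rank at most one.\\[1ex]
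Otherwise $m_i=\sum_{i\rightarrow j}m_j$ for some $i$, and we use the first reduction step of \cite{Bo}. By simplicity, some arrow leads from $i$ to another vertex, so there is no loop at $i$. Form $Q''$ by deleting $i$ and replacing each path $h\rightarrow i\rightarrow j$ by an arrow $h\rightarrow j$. Put $A=\bigoplus_{h\rightarrow i}V_h$ and $B=\bigoplus_{i\rightarrow j}V_j$. Since $\dim B=\dim V_i$, the first fundamental theorem shows that composition
$${\rm Hom}(A,V_i)\times{\rm Hom}(V_i,B)\rightarrow{\rm Hom}(A,B)$$
is the quotient by ${\rm GL}(V_i)$. Hence $Q''$, with the restriction of $\mm$, has the same quotient variety as $Q'$. The representation induced by $V$ is simple, as the paths between the remaining vertices are unchanged. The numbers $\langle h,\mm\rangle$ for $h\not=i$ are unchanged as well. So the induction hypothesis applies.\\[1ex]
For $1\leq a\leq b$, the variety of $a\times b$-matrices of rank at most one has dimension $a+b-1$. Choosing a line containing the image gives a desingularization whose only non-trivial fibre is ${\bf P}^{a-1}$, and which is therefore small. Thus $X$ has small desingularizations \'etale locally. By Theorem \ref{minimal} and Lemma \ref{compare}, $p$ is small.
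\end{proof}

\subsection{Main theorem}\label{s43}

\begin{theorem}\label{main} Let $Q$ be any quiver, let $\dd$ be a $\Theta$-stable dimension vector, and let $X=M_\dd^{\Theta\sst}(Q)$. Let $p:M_\dd^{\Theta'\sst}(Q)\rightarrow X$ be given by any adapted deformation $\Theta'$ of $\Theta$.
\begin{enumerate}
\item The variety $X$ has a desingularization contracting no divisor if and only if $\dd$ is indivisible or $\dim X=5$. In that case $p$ is one, and over every point of $X$ its fibre has the least dimension among all desingularizations.
\item If $\dd$ is divisible, then $X$ has a small desingularization if and only if $\dim X=5$, that is, $\dd=2\ee$ with $\langle\ee,\ee\rangle=-1$. In that case $p$ is one.
\item If $\dd$ is indivisible, the following are equivalent:
\begin{enumerate}
\item $X$ has a small desingularization,
\item $p$ is small,
\item every non-trivial decomposition type $\xi=((\dd^k,m_k))_k$ satisfies
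$$2\nu(\xi)>1-\langle\dd,\dd\rangle+\sum_k(1-\langle\dd^k,\dd^k\rangle).$$
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof} By Lemma \ref{fraction}, a divisible $\dd$ is of type $(2,2)$ exactly when $\dim X=5$. So the first part follows from Theorem \ref{minimal}, Lemma \ref{compare} and Proposition \ref{obstruction}. The second follows from the first and Proposition \ref{twotwo}. In the third part, (a) and (b) are equivalent by the first part. By Proposition \ref{fibre}, the fibre dimension of $p$ is constant on each $S_\xi$. So $p$ is small if and only if $2\dim p^{-1}(x)<\codim S_\xi$ for all non-trivial $\xi$ and $x\in S_\xi$. By the same proposition and (\ref{stratum}), this is (c).
\end{proof}

\subsection{Consequences}\label{s44}

Under the conditions of the third part, the compactly supported intersection cohomology of $X$ has Poincar\'e polynomial $P^{\Theta'}_{Q,\dd}(q)$, by Theorem \ref{betti}.\\[1ex]
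We now remove the assumption that $\dd$ is stable, using the $\Theta$-stable decomposition of Derksen and Weyman \cite{DW}. Suppose only that $X=M_\dd^{\Theta\sst}(Q)$ is non-empty. There are pairwise distinct $\Theta$-stable vectors $\dd^j$ and numbers $n_j\geq1$ such that a general point of $X$ is a direct sum of stable representations, exactly $n_j$ of which have dimension vector $\dd^j$. Put $X_j=M_{\dd^j}^{\Theta\sst}(Q)$.

\begin{corollary}\label{general} The variety $X$ has a small desingularization if and only if every $\dd^j$ either is of type $(2,2)$, or is indivisible and satisfies condition {\rm (c)} of Theorem \ref{main}.
\end{corollary}

\begin{proof} Consider the direct sum map $\sigma:\prod_jS^{n_j}X_j\rightarrow X$ from the product of symmetric powers. It has finite fibres, and a general fibre is one point. A general representation, and hence every representation, has a filtration whose subquotients have the dimension vectors $\dd^j$, each $n_j$ times, in some order. For a semistable representation these subquotients are semistable. So $\sigma$ is surjective. As $X$ is normal, $\sigma$ is an isomorphism by Zariski's main theorem.\\[1ex]
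Suppose that $n_j\geq2$ and $\langle\dd^j,\dd^j\rangle=-c<0$. The quiver with $c+1$ loops has a simple representation of dimension two, so $2\dd^j$ is stable by Theorem \ref{luna}. Its moduli space has dimension $1+4c>2(1+c)$. Replacing two copies of $\dd^j$ by $2\dd^j$, we get a direct sum map to $X$ with finite fibres from a variety of larger dimension, which is absurd. So for $n_j\geq2$ the normal variety $X_j$ has dimension at most one, and $X_j$ and $S^{n_j}X_j$ are smooth.\\[1ex]
Finally, a product has a small desingularization if and only if its factors do. Indeed, products of small desingularizations are small. Conversely, restrict a small desingularization of $X'\times X''$ over $X'\times\{x\}$ for general $x$. The source is smooth by generic smoothness. The exceptional locus and the loci of fibre dimension at least $r$ do not drop in codimension, so we obtain a small desingularization of $X'$. Now apply Theorem \ref{main} to the $X_j$.
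\end{proof}

\section{Numerical aspects}\label{s5}

Condition (c) of Theorem \ref{main} is a finite computation, but it involves an alternating sum. In this section we first exhibit cases where it holds automatically. We then replace it by plain inequalities when no rigid summand can be repeated, and finally determine the acyclic quivers for which it never fails. Throughout, $\dd$ is indivisible and $\Theta$-stable.

\begin{theorem}\label{ranktwo} Let $E$ be the set of $0\leq\ee\leq\dd$ with $\Theta(\ee)=0$. Suppose that there are linear forms $\rho,\lambda:\Lambda\rightarrow{\bf Q}$ with
$$\{\ee,\ff\}=\rho(\ee)\lambda(\ff)-\lambda(\ee)\rho(\ff)\quad\mbox{and}\quad\lambda(\ee)\geq0\quad\mbox{for all }\ee,\ff\in E.$$
Then $p$ is small.
\end{theorem}

\begin{proof} Let a $\Theta'$-stable representation have a composition series of type $\ee^*$. By Proposition \ref{estimate}, it suffices to show that $\Delta(\ee^*)\leq0$. If $\lambda(\dd)=0$, all $\lambda(\ee^a)$ vanish and $\Delta(\ee^*)=0$. So let $\lambda(\dd)>0$. The partial sums $\ff^a=\ee^1+\ldots+\ee^a$ satisfy $\Theta(\ff^a)=0$ and $\Theta'(\ff^a)\leq0$. Hence $\kappa(\ff^a)\leq0$, as $\Theta'$ is adapted. On $E$ we have $\kappa=\lambda(\dd)\rho-\rho(\dd)\lambda$. Using $\kappa(\dd)=0$, we find
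\begin{align*}
\lambda(\dd)\Delta(\ee^*)&=\sum_{a<b}\big(\kappa(\ee^a)\lambda(\ee^b)-\lambda(\ee^a)\kappa(\ee^b)\big)\\
&=\sum_a\lambda(\ee^a)\big(\kappa(\ff^{a-1})+\kappa(\ff^a)\big)\leq0.
\end{align*}
\end{proof}

\begin{corollary}\label{cases} The map $p$ is small in each of the following cases:
\begin{enumerate}
\item the Euler form is symmetric on ${\rm Ker}(\Theta)$,
\item $E$ spans a space of dimension at most two,
\item $Q$ is acyclic and $\{\_,\_\}$ has rank at most two.
\end{enumerate}
\end{corollary}

\begin{proof} In the first case take $\lambda=0$, and in the second take $\lambda(\ee)=\sum_ie_i$. In the third case we may assume that $Q$ has an arrow. Then it has a source $i$ at which an arrow starts. The form $\lambda=\{\_,i\}$ is non-zero, and $\lambda(j)\geq0$ is the number of arrows from $i$ to $j$. An alternating form of rank two is divisible by each of its non-zero contractions, so a suitable $\rho$ exists.
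\end{proof}

In the first case $\kappa$ vanishes on ${\rm Ker}(\Theta)$. Every generic deformation is then adapted, and we recover \cite[Theorem 4.3]{R}.\\[1ex]
Now let $\ee^*=(\ee^1,\ldots,\ee^s)$ be a sequence of $\Theta$-stable vectors with sum $\dd$. We call it {\it multiplicity-free} if no vector with $\langle\ee,\ee\rangle=1$ occurs twice. A subset $I\subset\{1,\ldots,s\}$ is {\it closed} if $\langle\ee^b,\ee^a\rangle=0$ whenever $a<b$, $b\in I$ and $a\not\in I$. We call $\ee^*$ {\it admissible} if it is multiplicity-free and $\sum_{a\in I}\kappa(\ee^a)\leq0$ for all closed $I$. The following is a quiver analogue of the criterion in \cite{Ho}.

\begin{theorem}\label{orderings} If $X$ has a small desingularization, then
$$\sum_{a<b}\{\ee^a,\ee^b\}\leq s-2$$
for every admissible sequence of length $s\geq2$. The converse holds if all sequences of $\Theta$-stable vectors with sum $\dd$ are multiplicity-free, for example if all $d_i\leq1$ or if every vertex of $Q$ carries a loop.
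\end{theorem}

\begin{proof} Let $\ee^*$ be admissible. Then $\xi=((\ee^a,1))_a$ is a decomposition type. Let $n$ be the number of arrows of $Q_\xi$ which are not loops, and let $A$ be the set of arrows $i_b\rightarrow i_a$ with $a<b$. Then
$$\Delta(\ee^*)=2|A|-n,\qquad\codim S_\xi=n-s+1,$$
and the closed subsets are those which no arrow of $A$ leaves. We may assume that $|A|$ is maximal among the admissible reorderings of $\ee^*$.\\[1ex]
Then the arrows in $A$ connect all vertices. Otherwise, split the vertices into non-empty sets $I$ and $J$ not joined by $A$. Since $Q_\xi$ has a simple representation of dimension vector $\dd_\xi$, it has an arrow from $J$ to $I$. Listing first $I$ and then $J$, each in the old order, strictly enlarges $A$. This creates no new closed subsets, so it contradicts maximality.\\[1ex]
Let $\eta(i_a)$ be the number of arrows of $A$ starting in $i_a$, minus the number ending there. By connectedness, $\eta$ is negative on all proper non-empty closed subsets. After a small perturbation and rescaling, $\eta$ is a generic stability for $\dd_\xi$ with the same property. For $C\gg0$, the stability $\theta=C\{\_,\dd_\xi\}+\eta$ is an adapted deformation of zero, and it is negative on these subsets by admissibility. So every representation of dimension vector $\dd_\xi$ whose non-zero arrows are exactly those in $A$ is $\theta$-stable and nilpotent. Proposition \ref{fibre} gives $\dim p^{-1}(x)\geq|A|-s+1$ for $x\in S_\xi$, that is,
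$$2\dim p^{-1}(x)-\codim S_\xi\geq\Delta(\ee^*)-s+1.$$
By Theorem \ref{main}, this proves the first assertion.\\[1ex]
For the converse, let a $\Theta'$-stable $V$ have a composition series of type $\ee^*$. By Proposition \ref{estimate}, it suffices to show that $\ee^*$ is admissible. Replace $V$ by a general representation preserving the same flag. Since $\ee^*$ is multiplicity-free, the stable subquotients $U_a$ are now pairwise non-isomorphic. Thus $\dim{\rm Ext}^1(U_b,U_a)=-\langle\ee^b,\ee^a\rangle$ for $a\not=b$. Let $I$ be closed. Whenever a factor $U_b$ with $b\in I$ lies directly above a factor $U_a$ with $a\not\in I$ and $a<b$, their extension splits and we can interchange them. Repeating this, we obtain a subrepresentation of dimension vector $\ff=\sum_{a\in I}\ee^a$. So $\Theta'(\ff)\leq0$, and hence $\kappa(\ff)\leq0$.
\end{proof}

To violate these inequalities we need many stable vectors for a single stability. Write $(\ee,\ff)=\langle\ee,\ff\rangle+\langle\ff,\ee\rangle$. The next proof uses the identity behind Kac's treatment of the fundamental region \cite{Kac80}; uniform stability estimates of a similar kind appear in \cite{RExp}.

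\begin{lemma}\label{cone} Let $Q$ be connected, and let $\vv\in\Lambda$ satisfy $v_i>0$ and $(\vv,i)<0$ for all $i$. Put $\Theta=\{\vv,\_\}$. There is an open cone in $\Lambda\otimes{\bf R}$ containing $\vv$ in which every integral vector $\ee$ with $\Theta(\ee)=0$ is $\Theta$-stable.
\end{lemma}

\begin{proof} Let $\ee$ be a real vector close to $\vv$ with $\Theta(\ee)=0$. Let $\ff=\sum_it_ie_i\,i$ with $0\leq t_i\leq1$, and suppose that $\ff\not=0,\ee$ and $\langle\ff,\ee-\ff\rangle\geq0$. By (\ref{schofield}) and homogeneity, it suffices to prove that $\Theta(\ff)<0$. We have
$$(\ff,\ee-\ff)=\sum_i(\ee,i)e_it_i(1-t_i)-\sum_{\alpha:i\rightarrow j}e_ie_j(t_i-t_j)^2.$$
Put $\delta(t)=\min(\sum_it_i,\sum_i(1-t_i))$. On the unit cube, the function $\sum_it_i(1-t_i)+\sum_\alpha(t_i-t_j)^2$ vanishes only at $(0,\ldots,0)$ and $(1,\ldots,1)$, since $Q$ is connected. Near these points it is at least $\delta(t)/2$. By compactness, there is a $c>0$, independent of $t$ and of $\ee$ near $\vv$, such that
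$$\{\ee,\ff\}=(\ff,\ee-\ff)-2\langle\ff,\ee-\ff\rangle\leq-c\,\delta(t).$$
Since $\{\vv-\ee,\ee\}=\Theta(\ee)=0$, we also have
$$\Theta(\ff)-\{\ee,\ff\}=\{\vv-\ee,\ff\}=-\{\vv-\ee,\ee-\ff\}.$$
This is bounded by a constant times $\|\vv-\ee\|\,\delta(t)$. So $\Theta(\ff)<0$ once $\ee$ is close enough to $\vv$.
\end{proof}

\begin{theorem}\label{dichotomy} For a connected acyclic quiver $Q$, the following are equivalent:
\begin{enumerate}
\item for every $\Theta$ and every indivisible $\Theta$-stable $\dd$, the space $M_\dd^{\Theta\sst}(Q)$ has a small desingularization,
\item $Q$ is Dynkin or extended Dynkin, or $\{\_,\_\}$ has rank at most two.
\end{enumerate}
\end{theorem}

\begin{proof} For Dynkin and extended Dynkin quivers, these spaces are normal of dimension $1-\langle\dd,\dd\rangle\leq1$, hence smooth. Rank at most two is covered by Corollary \ref{cases}.\\[1ex]
Suppose that the second condition fails. The Cartan matrix of $Q$ is then of indefinite type, so there is an indivisible $\vv$ as in Lemma \ref{cone}, by \cite[Theorems 4.3 and 4.8]{Kac}. Let $\Theta=\{\vv,\_\}$. An alternating form of rank greater than two does not vanish on a hyperplane. So we find ${\bf a},{\bf b}\in{\rm Ker}(\Theta)$ with $\{{\bf a},{\bf b}\}>0$. Choose ${\bf c}$ such that $\vv,{\bf c}$ are part of a basis of the lattice ${\rm Ker}(\Theta)$, and put
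$$\ee^1=n(N\vv+{\bf a}),\qquad\ee^2=n(N\vv+{\bf b}),\qquad\ee^3=n(N\vv-{\bf a}-{\bf b})+{\bf c}.$$
The sum $\dd=3nN\vv+{\bf c}$ is indivisible. Fix $N$ large and let $n\rightarrow\infty$. Then $\dd$ and the $\ee^a$ are $\Theta$-stable by Lemma \ref{cone}. All $\langle\ee^a,\ee^b\rangle$ are negative, because $\langle\vv,\vv\rangle<0$. So every ordering is multiplicity-free, and its closed subsets are the initial segments.\\[1ex]
Rotate $(\ee^1,\ee^2,\ee^3)$ cyclically so that it starts just after a maximum of the partial sums of the $\kappa(\ee^a)$. The resulting sequence is admissible. Each of $\{\ee^1,\ee^2\}$, $\{\ee^2,\ee^3\}$ and $\{\ee^3,\ee^1\}$ equals $n^2\{{\bf a},{\bf b}\}+O(n)$. Hence every rotation has $\Delta=n^2\{{\bf a},{\bf b}\}+O(n)$. For large $n$ this exceeds $s-2=1$, and Theorem \ref{orderings} excludes a small desingularization.
\end{proof}

\section{Examples}\label{s6}

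We conclude with some classical quotients to which the results apply.

\subsection{Configurations of subspaces}\label{s61}

Let $Q$ have vertices $i_1,\ldots,i_m,j$ and one arrow $i_k\rightarrow j$ for each $k$. Take $\dd=\sum_kr_ki_k+nj$ with $0<r_k<n$. For positive integers $w_k$, put $\Theta(i_k)=nw_k$ and $\Theta(j)=-\sum_kw_kr_k$. Then $X$ is the quotient
$$\Big(\prod_k{\rm Gr}_{r_k}({\bf C}^n)\Big)/\!/\,{\rm SL}_n$$
for the polarization $(w_1,\ldots,w_m)$. The form $\{\_,\_\}$ has rank two. By Theorem \ref{main} and Corollary \ref{cases}, for every polarization with stable points, $X$ has a small desingularization if and only if
$$\gcd(r_1,\ldots,r_m,n)=1\quad\mbox{or}\quad\dim X=5.$$
For configurations of points, compare \cite{Hu,In} and \cite[Section 6.2]{R}.

\subsection{Five lines in projective space}\label{s62}

In the previous example take $m=5$, $n=4$, all $r_k=2$ and equal weights. Then $\dd=(2,2,2,2,2;4)$ is of type $(2,2)$. The vectors $\ff=(2,1,1,1,0;2)$ and $\ff'=(0,1,1,1,2;2)$ are stable, being given by three distinct lines in a two-dimensional space. They satisfy
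$$\ff+\ff'=\dd,\qquad\langle\ff,\ff\rangle=\langle\ff',\ff'\rangle=1,\qquad\langle\ff,\ff'\rangle=\langle\ff',\ff\rangle=-3.$$
By Theorem \ref{luna}, $\dd$ is stable, and $X$ has a point modelled on the vertex of the cone of $3\times3$-matrices of rank at most one. So the moduli space of five lines in ${\bf P}^3$ is singular, and it has a small desingularization although $\dd$ is divisible.

\subsection{Segre cones and counterexamples}\label{s63}

Let $Q$ be an oriented cycle on $s\geq2$ vertices whose arrows have multiplicities $1\leq a_1\leq\ldots\leq a_s$. For $\dd=(1,\ldots,1)$ and $\Theta=0$, the space $X$ is the affine cone over the Segre embedding of $\prod_k{\bf P}^{a_k-1}$. Its vertex is the only non-stable point. In a stable nilpotent representation for a generic stability, exactly one of the $s$ groups of arrows vanishes. So the fibre over the vertex is a product of all but one of the ${\bf P}^{a_k-1}$. Any prescribed factor is omitted for a suitable stability which is positive on a single vertex. By Theorem \ref{main}, $X$ has a small desingularization if and only if
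$$\sum_{k<s}(a_k-1)\leq a_s-1.$$
For $s=2$ this always holds. Thus the non-small desingularization in \cite[Section 6.6]{R} comes from a deformation which is not adapted.\\[1ex]
For $s=3$ and all $a_k=2$ the condition fails, so the positivity of $\lambda$ cannot be dropped from Theorem \ref{ranktwo}. For an acyclic example, take the quiver $1\rightrightarrows2\rightrightarrows3\rightrightarrows4$ with one further arrow $1\rightarrow4$, and let $\dd=(1,1,1,1)$ and $\Theta=(1,0,0,-1)$. The moduli space is the projective cone over $({\bf P}^1)^3$, which has no small desingularization.

\end{document}
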